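# Tensor products of $U_q(sl_2)$-modules and their $R$-matrices, categorified without weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Zheng's geometric categorification of tensor products of simple $U_q(sl_2)$-modules and of the $R$-matrices between them. The theory of weights and the decomposition theorem are replaced by the degeneration of spectral sequences concentrated in even degrees. The proof works with coefficients in any field.

## 1. Introduction

To categorify a module is to realize it as a Grothendieck group, with the operators coming from functors and their relations from isomorphisms of functors. Zheng [Zh07] did this for tensor products of simple $U_q(sl_2)$-modules, using semisimple complexes on Grassmannians. He also lifted the $R$-matrices to complexes of functors which, up to homotopy, are invertible and satisfy the braid relations. His first result rests on the decomposition theorem. The second rests on weight filtrations and a uniqueness theorem for pure resolutions of mixed perverse sheaves.

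We derive both results from an elementary fact, Lemma 2.2.1: when everything lies in even degrees, cohomology is functorially filtered by stalks. As a dimension count, this gives the module structure (Theorem 3.4.1). As an exactness statement, it says that parity complexes behave like injective objects. The $R$-matrix complexes can then be defined as resolutions of constant sheaves on orbits, and their relations come from the uniqueness of resolutions (Theorem 4.3.1).

The proof uses the six operations, the definition of intersection complexes, the Bruhat decomposition and the Krull–Schmidt theorem. It needs no finite fields, decomposition theorem, Soergel bimodules or diagrammatic relations. The only differentials we compute are those attached to a point on a projective line. Weights appear only in Section 4.4, after the theorems are proved, to check that our complexes are isomorphic to those which Zheng defined by means of weights.

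Many of the ingredients are known. Their sources are discussed at the start of each section.

## 2. Preliminaries

For the sheaf formalism see [KS90] and [BBD82]. Section 2.2 is the part we need of the theory of parity sheaves of Juteau, Mautner and Williamson [JMW14], with proofs included. Our "even" and "bi-even" are their "$*$-even" and "even". The use of Bott–Samelson summands in Section 2.3 goes back to Soergel [So00].

### 2.1. The modules $\Lambda_{\mathbf d}$

Put $\mathcal A=\mathbb Z[q,q^{-1}]$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. The algebra $U_q(sl_2)$ has relations
$$KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}}.$$
Its coproduct sends $K,E,F$ to $K\otimes K$, $E\otimes1+K\otimes E$, $F\otimes K^{-1}+1\otimes F$. Let $U_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by $K^{\pm1}$ and the divided powers $E^{(n)},F^{(n)}$.

Let $\mathbf d=(d_1,\dots,d_l)$ be a composition of $d$. The tensor product $\Lambda_{\mathbf d}$ of the modules of highest weights $d_1,\dots,d_l$ has an $\mathcal A$-basis $v_{\mathbf r}$, where $0\le r_i\le d_i$. Write $h_i=d_i-2r_i$, $h_{<i}=\sum_{j<i}h_j$, and similarly for other partial sums. With $\epsilon_i$ the unit vectors, and out-of-range terms read as zero,
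$$
\begin{aligned}
Kv_{\mathbf r}&=q^{h_1+\dots+h_l}\,v_{\mathbf r},\\
Ev_{\mathbf r}&=\textstyle\sum_i q^{h_{<i}}\,[d_i-r_i+1]_q\,v_{\mathbf r-\epsilon_i},\\
Fv_{\mathbf r}&=\textstyle\sum_i q^{-h_{>i}}\,[r_i+1]_q\,v_{\mathbf r+\epsilon_i}.
\end{aligned}\tag{2.1}
$$
This basis is orthogonal for the standard inner product, and
$$(v_{\mathbf r},v_{\mathbf r})=\prod_i q^{-r_i(d_i-r_i)}\begin{bmatrix}d_i\\ r_i\end{bmatrix}_q.\tag{2.2}$$

### 2.2. Even complexes

Fix a field $k$. For a complex variety $Y$, let $\mathcal D(Y)$ be the bounded constructible derived category over $k$, with Verdier duality $D$. Its Hom spaces are finite-dimensional and its idempotents split, so it is a Krull–Schmidt category. We have
$$\operatorname{Hom}(A,M)=H^0_c(Y,A\otimes DM)^*.\tag{2.3}$$
We write $k_Z$ for the constant sheaf on a locally closed subset $Z$, extended by zero. For a graded vector space put $\dim_qV=\sum_i q^i\dim V^i$. For $f\in\mathbb N[q,q^{-1}]$, let $f\cdot A$ be the corresponding direct sum of shifts of $A$, where $q\cdot A=A[-1]$.

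Suppose that a connected algebraic group acts on $Y$ with finitely many orbits, called *strata*. Assume that each stratum is simply connected and has no odd cohomology. Duality and the functors attached to equivariant maps preserve constructibility along orbits.

A complex $A$ is *even* if its cohomology sheaves are constant on strata and vanish in odd degrees. It is *bi-even* if $A$ and $DA$ are both even. Let $A_S$ denote the graded cohomology of the stalk at a point of the stratum $S$. If $A$ is even, then $A|_S\cong A_S\otimes k_S$, because the obstructions to splitting lie in $H^{\rm odd}(S)$.

**Lemma 2.2.1.** *For $A$ even, $H_c^\bullet(Y,A)$ vanishes in odd degrees. It has a finite filtration with associated graded space*
$$\bigoplus_S H_c^\bullet(S)\otimes A_S,$$
*and both the filtration and this identification are functorial in $A$.*

*Proof.* On one stratum, the spectral sequence $H^i_c(S,\mathcal H^jA)\Rightarrow H_c^{i+j}(S,A)$ lies in even bidegrees, so it degenerates. Now add the strata one at a time. The connecting maps in the long exact sequences change parity, so they vanish. ∎

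Let $A$ be even, $M$ bi-even, and $Y^\circ$ an open union of strata. The lemma gives $H_c^{-1}(Y\setminus Y^\circ,A\otimes DM)=0$. Hence, by (2.3),
$$\operatorname{Hom}(A,M)\to\operatorname{Hom}(A|_{Y^\circ},M|_{Y^\circ})\quad\text{is surjective.}\tag{2.4}$$

**Lemma 2.2.2.** *Suppose that each $\overline S$ is the support of a bi-even complex $M_S$. Then an even shift of $M_S$ has an indecomposable summand $L_S$ with $L_S|_S\cong k_S$. Every bi-even complex is a direct sum of even shifts of the $L_S$, and is determined up to isomorphism by the graded dimensions of its stalks.*

*Proof.* Let $A,A'$ be indecomposable and bi-even, and let $S$ be open in both supports. Choose $Y^\circ$ meeting both supports exactly in $S$. By (2.4), every map $A|_S\to A'|_S$ lifts to a map $A\to A'$.

Taking $A'=A$, we see that $\operatorname{End}(A|_S)$ is local, so $A|_S$ is a shift of $k_S$. Shift $A$ and $A'$ so that both restrict to $k_S$, and lift the identity in both directions. The two composites are not nilpotent, so they are invertible and $A\cong A'$.

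Apply this with $A'$ an indecomposable summand of $M_S$ which is nonzero on $S$. The last assertion holds because the matrix of stalks of the $L_S$ is unitriangular. ∎

By a *chain complex* we mean a bounded complex $N^\bullet$ in the additive category $\mathcal D(Y)$, with differential of degree $+1$. We call it *stalkwise exact* if its terms are even and every $N_S^\bullet$ is exact. In that case Lemma 2.2.1 shows that
$$\cdots\to H_c^\bullet(Y,N^n)\to H_c^\bullet(Y,N^{n+1})\to\cdots\quad\text{is exact,}\tag{2.5}$$
since this sequence has a finite filtration with exact quotients.

### 2.3. Partial flag varieties

Let $W=\mathbb C^d$ and $G=GL(W)$. Let $Y_{\mathbf d}=G/P_{\mathbf d}$ be the variety of flags $0=W^0\subset\dots\subset W^l=W$ with $\dim W^i/W^{i-1}=d_i$, and let $\mathcal B=G/B$ be the variety of complete flags.

We stratify a product of two flag varieties by $G$-orbits, and a single flag variety by the orbits of a parabolic subgroup. All these orbits are affine space bundles over products of flag varieties, so Section 2.2 applies. For $w\in\mathfrak S_d$, let $O_w\subset\mathcal B\times\mathcal B$ be the orbit of $(B,wB)$.

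For flag varieties $Y_i$, the convolution of $A\in\mathcal D(Y_1\times Y_2)$ and $C\in\mathcal D(Y_2\times Y_3)$ is
$$A*C=\pi_{13!}(\pi_{12}^*A\otimes\pi_{23}^*C).$$
It is associative, and its unit is the constant sheaf $\delta$ on the diagonal. Let $A^t$ be the transpose of $A$. By (2.3) and the projection formula, $\operatorname{Hom}(A*C,DC')=\operatorname{Hom}(C,D(A^t*C'))$. Thus
$$A*-\quad\text{is left adjoint to}\quad D(A^t*D-).\tag{2.6}$$

For $A$ constructible along $G$-orbits, put $\overline A=(DA)[-2\dim Y_2]$. Then, naturally in $A$ and in an arbitrary $C$,
$$D(A*C)\cong\overline A*DC.\tag{2.7}$$
Indeed, $\pi_{13}$ is proper and $\pi_{12}^*A\otimes\pi_{23}^*C=i^*(A\boxtimes C)$, where $i$ is the diagonal embedding of the middle factor. The $G$-orbits form a locally trivial family over $Y_2$, so the natural map $i^*[-2\dim Y_2]\to i^!$ is an isomorphism on $DA\boxtimes DC$. In particular, the bar operation respects convolution.

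Let $\rho$ be a map of flag varieties which forgets some members of the flag. Pullback and direct image along $\rho\times1$ or $1\times\rho$ are convolutions with the constant sheaf on the graph of $\rho$ or its transpose. Call a convolution product of such sheaves a *word*. A word is the direct image of the constant sheaf on a smooth connected projective variety.

Two examples will be used: the constant sheaf $\Gamma_{\mathbf d}\in\mathcal D(\mathcal B\times Y_{\mathbf d})$ on the graph of $\mathcal B\to Y_{\mathbf d}$, and $\theta_s=k_{\overline O_s}$ for a simple reflection $s$.

**Proposition 2.3.1.** *The hypothesis of Lemma 2.2.2 holds on every $Y_{\mathbf d}\times Y_{\mathbf e}$. Convolution with a bi-even complex, on either side, preserves evenness, bi-evenness and stalkwise exactness.*

*Proof.* Pullback along $\rho\times1$ clearly preserves evenness and stalkwise exactness. A fibre of $\rho\times 1$ is a flag variety of a Levi subgroup, and the $G$-orbits cut it into orbits of a parabolic subgroup. So direct image preserves them too, by proper base change, Lemma 2.2.1 and (2.5). Both functors commute with $D$ up to an even shift. The same holds for $1\times\rho$. Hence words are bi-even, and convolution with a word has all three properties.

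Given an orbit $S$, choose $O_w$ mapping onto $S$ and a reduced expression $w=s_1\cdots s_n$. The word
$$\Gamma_{\mathbf d}^t*\theta_{s_1}*\dots*\theta_{s_n}*\Gamma_{\mathbf e}$$
is the direct image of the constant sheaf on a Bott–Samelson variety, under a proper map with image $\overline S$. Its support is therefore $\overline S$. By Lemma 2.2.2, every bi-even complex is a sum of even shifts of summands of words, and the three properties pass to these. ∎

## 3. Categorification of $U_{\mathcal A}$-modules

Algebraic categorifications of these tensor products were given in [BFK99] and [FKS06]. The categories and functors below, and the map $\varphi$, are Zheng's. He identifies the module by showing, through the inner product, that a restriction functor is compatible with the coproduct. We instead read off (2.1) from stalks, in the manner of the point counts of [BLM90]. Compatibility with the coproduct then follows.

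The one fact about intersection complexes that we need comes from Zelevinsky's small resolutions [Ze83]. We include a version of his induction in Section 3.1.

### 3.1. The category $\mathcal Q_{\mathbf d}$

Let $X^r$ be the Grassmannian of $r$-planes in $W$, and put $X=\bigsqcup_rX^r$. Let $W^\bullet$ be the flag fixed by $P_{\mathbf d}$. The $P_{\mathbf d}$-orbits on $X$ are
$$X_{\mathbf r}=\{V:\dim(V\cap W^i)=r_{\le i}\text{ for all }i\},\qquad \dim X_{\mathbf r}=\sum_{i\le j}(d_i-r_i)r_j.\tag{3.1}$$
The orbit $X_{\mathbf r}$ is an affine space bundle over $\prod_i\operatorname{Gr}(r_i,d_i)$. Let $\widetilde X_{\mathbf r}\subset Y_{\mathbf d}\times X$ be the corresponding $G$-orbit.

Let $\mathcal Q_{\mathbf d}\subset\mathcal D(X)$ and $\widetilde{\mathcal Q}_{\mathbf d}\subset\mathcal D(Y_{\mathbf d}\times X)$ be the full subcategories of equivariant semisimple complexes. Their objects are the finite direct sums of shifts of intersection complexes of orbit closures.

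The stratification of $Y_{\mathbf d}\times X$ is locally trivial over $Y_{\mathbf d}$. So restriction to $\{W^\bullet\}\times X$, shifted by $[-\dim Y_{\mathbf d}]$, matches the intersection complexes in the two categories. It identifies their split Grothendieck groups with one $\mathcal A$-module $Q_{\mathbf d}$, which has the basis $b_{\mathbf r}=[\mathcal{IC}(\overline X_{\mathbf r})]$.

**Proposition 3.1.1.** *For $S=X_{\mathbf r}$ or $\widetilde X_{\mathbf r}$, the complex $\mathcal{IC}(\overline S)[-\dim S]$ is bi-even. Hence the objects of $\mathcal Q_{\mathbf d}$, and those of $\widetilde{\mathcal Q}_{\mathbf d}$, are exactly the sums $A\oplus A'[1]$ with $A,A'$ bi-even.*

*Proof.* Let $a_0,\dots,a_m$ and $b_1,\dots,b_m$ be nonnegative integers with total at most $d$, and put $b_{m+1}=0$. Consider pairs consisting of a flag $W^0\subset\dots\subset W^m$ in $W$ and a subspace $V$, with
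$$\dim W^0=a_0,\qquad \dim W^i/W^{i-1}=a_i+b_i,\qquad \dim V=a_{\le m}.$$
Put
$$c_i=\dim(V\cap W^i)-a_{\le i},\qquad \lambda=\sum_{0<i<m}c_i(a_i+b_{i+1}).$$
On the closed set where all $c_i\ge0$, we have $c_0=c_m=0$.

We claim that some word $M$ vanishes off this set, has stalk $k$ where $c=0$, and has all stalks in degrees at most $\lambda$. For $m=0$ take $M=\delta$.

For $m>0$, let $j\ge1$ be the least index such that $j=m$ or $b_{j+1}\ge a_j$. Then $j=1$ or $a_{j-1}>b_j$. Consider subspaces $U$ with $W^{j-1}\subset U\subset W^j$ and $\dim U/W^{j-1}=a_j$. Replacing the two members $W^{j-1},W^j$ by $U$ gives a shorter flag. Its data are obtained by merging $a_{j-1},a_j$ into their sum and $b_j,b_{j+1}$ into theirs, the latter being dropped if $j=m$. Induction supplies $c'$, $\lambda'$ and a word $M'$ for these data. Define $M$ by pulling $M'$ back to the triples $(W^\bullet,U,V)$ and taking the direct image under the map that forgets $U$.

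Fix $(W^\bullet,V)$. The strata of the fibre are the level sets of $t=\dim(V\cap U)-a_{\le j}$, and $c'$ arises from $c$ by replacing $c_{j-1},c_j$ by $t$. Put $x=c_{j-1}-t$ and $y=c_j-t$. In $W^j/W^{j-1}$, the images of $U$ and $V\cap W^j$ have dimensions $a_j$ and $a_j-x+y$, and they meet in dimension $a_j-x$. So $x,y\ge0$, and the stratum has dimension $(a_j-x)y+b_jx$.

A stratum contributes to the stalk of $M$ only if $c'\ge0$. This forces $c\ge0$, and also $t=x=0$ if $j=1$ and $t=y=0$ if $j=m$. By Lemma 2.2.1 and the choice of $j$, the contribution lies in degrees at most
$$\lambda'+2b_jx+2a_jy\;\le\;\lambda'+(a_{j-1}+b_j)x+(a_j+b_{j+1})y\;=\;\lambda.$$
If $c=0$, the only contributing stratum is the single point $t=0$. This proves the claim.

Now take $m=l$, $a_0=0$, $a_i=r_i$ and $b_i=d_i-r_i$. The orbit with invariants $c$ has type $s_i=r_i+c_i-c_{i-1}$, and (3.1) gives
$$\dim\widetilde X_{\mathbf r}-\dim\widetilde X_{\mathbf s}=\lambda+\tfrac12\sum_i(c_i-c_{i-1})^2.$$
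This exceeds $\lambda$ unless $c=0$. Being a word, $M$ is self-dual up to a shift, which can be read off on $\widetilde X_{\mathbf r}$. So $M[\dim\widetilde X_{\mathbf r}]$ is self-dual and satisfies the strict support conditions. It is therefore the intersection complex.

Restriction to $\{W^\bullet\}\times X$ gives the statement for $X_{\mathbf r}$. The last assertion follows from Lemma 2.2.2, since intersection complexes are indecomposable. ∎

Define an $\mathcal A$-linear map
$$\varphi:Q_{\mathbf d}\to\Lambda_{\mathbf d},\qquad \varphi[C]=\sum_{\mathbf r}q^{\dim X_{\mathbf r}}\dim_q(C_{X_{\mathbf r}})\,v_{\mathbf r}.$$
The support conditions give
$$\varphi(b_{\mathbf r})\in v_{\mathbf r}+\sum_{X_{\mathbf s}\subset\overline X_{\mathbf r}\setminus X_{\mathbf r}}q^{-1}\mathbb N[q^{-1}]\,v_{\mathbf s},\tag{3.2}$$
so $\varphi$ is bijective.

### 3.2. The functors $\mathcal K,\mathcal E^{(n)},\mathcal F^{(n)}$

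Let $X^{r,r+n}\subset X^r\times X^{r+n}$ be the variety of pairs $V\subset V'$, with projections $p,p'$. Define
$$
\begin{aligned}
\mathcal K&=[2r-d] &&:\ \mathcal D(X^r)\to\mathcal D(X^r),\\
\mathcal E^{(n)}&=p_!\,p'^*[nr] &&:\ \mathcal D(X^{r+n})\to\mathcal D(X^r),\\
\mathcal F^{(n)}&=p'_!\,p^*[n(d-n-r)] &&:\ \mathcal D(X^r)\to\mathcal D(X^{r+n}),
\end{aligned}
$$
and write $\mathcal E,\mathcal F$ when $n=1$.

These functors are right convolutions with shifted constant sheaves on closed orbits. They therefore also act on $\mathcal D(Y_{\mathbf d}\times X)$, compatibly with restriction to $\{W^\bullet\}\times X$. By Propositions 2.3.1 and 3.1.1 they preserve $\widetilde{\mathcal Q}_{\mathbf d}$, and hence $\mathcal Q_{\mathbf d}$.

**Proposition 3.2.1.** *There are isomorphisms of functors*
$$\mathcal{KE}\cong q^2\cdot\mathcal{EK},\qquad \mathcal{KF}\cong q^{-2}\cdot\mathcal{FK},$$
$$\mathcal E^{(n-1)}\mathcal E\cong[n]_q\cdot\mathcal E^{(n)},\qquad \mathcal F^{(n-1)}\mathcal F\cong[n]_q\cdot\mathcal F^{(n)},$$
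*and, on the component $X^r$,*
$$\mathcal{EF}\cong\mathcal{FE}\oplus[d-2r]_q\cdot\mathrm{Id}\quad(2r\le d),\qquad \mathcal{FE}\cong\mathcal{EF}\oplus[2r-d]_q\cdot\mathrm{Id}\quad(2r\ge d).$$

*Proof.* The first line is immediate. In each other case, the kernels of the two sides are bi-even after a common shift. By Lemma 2.2.2 it suffices to compare their stalks.

For the divided powers, the stalk on the left is the stalk of the kernel of $\mathcal E^{(n)}$ or $\mathcal F^{(n)}$, tensored with $H^\bullet(\mathbb P^{n-1})[n-1]$. This factor has graded dimension $[n]_q$.

At $(V,V')$, the stalks for $\mathcal{EF}$ and $\mathcal{FE}$ are the cohomology of
$$\{U\in X^{r+1}:U\supset V+V'\}\quad\text{and}\quad\{U\in X^{r-1}:U\subset V\cap V'\},$$
shifted by $[d-1]$. If $V\ne V'$, both sets are points or both are empty. If $V=V'$, they are $\mathbb P^{d-r-1}$ and $\mathbb P^{r-1}$, and the graded dimensions of the stalks differ by $[d-2r]_q$. ∎

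**Proposition 3.2.2.** *The map $\varphi$ carries $\mathcal K,\mathcal E,\mathcal F$ to $K,E,F$. For $C,C'\in\mathcal Q_{\mathbf d}$,*
$$\sum_n q^{-n}\dim\operatorname{Ext}^n(C,DC')=(\varphi[C],\varphi[C']).\tag{3.3}$$

*Proof.* We may assume that $C,C'$ are bi-even. The case of $\mathcal K$ is clear. We compute the stalks of $\mathcal FC$ and $\mathcal EC$ by applying Lemma 2.2.1 to the fibres of $p'$ and $p$.

Put $\mathbf s=\mathbf r+\epsilon_i$, $r=\sum r_j$ and $t_j=d_j-r_j$. By (3.1),
$$\gamma:=\dim X_{\mathbf s}-\dim X_{\mathbf r}=t_{\le i}-r_{\ge i}-1.$$

For $V'\in X_{\mathbf s}$, the hyperplanes of $V'$ lying in $X_{\mathbf r}$ form $\mathbb P^{r_{\ge i}}\setminus\mathbb P^{r_{>i}-1}$. So the matrix entry of $\mathcal F$ from $v_{\mathbf r}$ to $v_{\mathbf s}$ is
$$q^{\gamma-(d-r-1)}\cdot q^{2r_{>i}+r_i}[r_i+1]_q=q^{-h_{>i}}[r_i+1]_q.$$

For $V\in X_{\mathbf r}$, the spaces $V'\supset V$ lying in $X_{\mathbf s}$ form $\mathbb P^{t_{\le i}-1}\setminus\mathbb P^{t_{<i}-1}$. So the entry of $\mathcal E$ from $v_{\mathbf s}$ to $v_{\mathbf r}$ is
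$$q^{-\gamma-r}\cdot q^{2t_{<i}+t_i-1}[t_i]_q=q^{h_{<i}}[d_i-s_i+1]_q.$$

As $i$ varies these strata exhaust the fibres, so all other entries vanish. This is (2.1).

By (2.3) and Lemma 2.2.1, the left side of (3.3) equals
$$\sum_{\mathbf r}\dim_qH_c^\bullet(X_{\mathbf r})\,\dim_qC_{X_{\mathbf r}}\,\dim_qC'_{X_{\mathbf r}}.$$
The bundle structure of $X_{\mathbf r}$ and (2.2) give $\dim_qH_c^\bullet(X_{\mathbf r})=q^{2\dim X_{\mathbf r}}(v_{\mathbf r},v_{\mathbf r})$, which proves (3.3). ∎

### 3.3. The functor Res

Split $\mathbf d$ as $(\mathbf d',\mathbf d'')$, and let $W'$, of dimension $d'$, be the corresponding member of the flag. Let
$$\iota:Z=\{V\in X^{r'+r''}:\dim(V\cap W')=r'\}\hookrightarrow X.$$
The map $\pi:Z\to\operatorname{Gr}(r',W')\times\operatorname{Gr}(r'',W/W')$ is a vector bundle of rank $e=(d'-r')r''$. Zheng's restriction functor is $\operatorname{Res}=\bigoplus_{r',r''}\pi_!\iota^*[e]$.

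**Proposition 3.3.1.** *For $C\in\mathcal Q_{\mathbf d}$, the complex $\operatorname{Res}C$ is a direct sum of external products of objects of $\mathcal Q_{\mathbf d'}$ and $\mathcal Q_{\mathbf d''}$, and $(\varphi\otimes\varphi)[\operatorname{Res}C]=\varphi[C]$.*

*Proof.* We may take $C=L_S$. We first show that $\iota^*L_S$ is bi-even, following the idea of [Zh07, §2.3]. Since $\overline S$ is a Schubert variety, we may check this on $\mathcal B\times X$. There $Z$ is replaced by $\widetilde Z=\{\dim(V\cap W^{d'})=r'\}$, with $W^\bullet$ now a complete flag, and the orbits are indexed by sequences of zeros and ones. Call a bi-even complex *good* if its restriction to $\widetilde Z$ is bi-even.

The orbit of type $1^a0^{d'-a}1^b0^{d-d'-b}$ has the smooth closure $\{W^a\subset V\subset W^{d'+b}\}$. This closure meets $\widetilde Z$ in a smooth closed subvariety of $\widetilde Z$, so its constant sheaf is good.

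Let $s=(i,i+1)$ with $i\ne d'$. Then $\widetilde Z$ is a union of fibres of the $\mathbb P^1$-bundle that forgets $W^i$. By base change, $\theta_s*-$ preserves goodness. If a support is the closure of an orbit with $10$ in places $i,i+1$, this functor changes the $10$ to $01$. Every sequence is reached from one of the sequences above by such moves. So $\overline S$ supports a good complex, and $L_S$ is good by Lemma 2.2.2.

The strata of $Z$ are the sets $\pi^{-1}(X_{\mathbf r'}\times X_{\mathbf r''})$. Hence $\iota^*C=\pi^*A$ with $A$ bi-even, and $\pi_!\iota^*C[e]=A[-e]$. By Lemma 2.2.2, $A$ is a sum of shifts of the indecomposable complexes $L_{S'}\boxtimes L_{S''}$. The formula for $\varphi$ follows from $\dim X_{\mathbf r}=\dim X_{\mathbf r'}+\dim X_{\mathbf r''}+e$. ∎

### 3.4. Categorification theorem

The next theorem contains [Zh07, Theorems 3.3.6, 3.4.5, 3.5.2, 3.8.4 and §3.9].

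**Theorem 3.4.1.** *The following hold over any field $k$.*

1. *The functors $\mathcal K^{\pm1},\mathcal E^{(n)},\mathcal F^{(n)}$ preserve $\mathcal Q_{\mathbf d}$ and $\widetilde{\mathcal Q}_{\mathbf d}$, satisfy the isomorphisms of Proposition 3.2.1, and make $Q_{\mathbf d}$ a $U_{\mathcal A}$-module.*
2. *The map $\varphi:Q_{\mathbf d}\to\Lambda_{\mathbf d}$ is an isomorphism of $U_{\mathcal A}$-modules. It satisfies (3.2) and carries the Ext form of (3.3) to the standard inner product.*
3. *Verdier duality induces an antilinear involution of $Q_{\mathbf d}$. It fixes each $b_{\mathbf r}$, commutes with $E^{(n)}$ and $F^{(n)}$, and conjugates $K$ to $K^{-1}$.*
4. *The functor $\operatorname{Res}$ induces an isometric isomorphism of $U_{\mathcal A}$-modules $Q_{\mathbf d}\to Q_{\mathbf d'}\otimes Q_{\mathbf d''}$.*

*Proof.* Parts (1) and (2) were proved in Sections 3.1 and 3.2. The divided powers act correctly by Proposition 3.2.1, since $Q_{\mathbf d}$ is torsion-free.

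For (3), the maps $p,p'$ are smooth and proper, and each pullback in $\mathcal E^{(n)},\mathcal F^{(n)}$ is shifted by its relative dimension. So these functors commute with $D$, while $D$ inverts shifts and fixes intersection complexes.

Part (4) follows from (2) and Proposition 3.3.1. ∎

**Remark 3.4.2.** A semisimple complex is determined by its class. So (4) lifts to objects. For example, $\operatorname{Res}\mathcal EC\cong(\mathcal E'\oplus\mathcal K'\mathcal E'')\operatorname{Res}C$, where the primes indicate the two factors.

## 4. Categorification of $R$-matrices

A *system of $R$-matrices* is a family of module isomorphisms $R(\mathbf d,\sigma):\Lambda_{\mathbf d}\to\Lambda_{\sigma\mathbf d}$, for $\sigma\in\mathfrak S_l$, such that
$$R(\sigma_2\mathbf d,\sigma_1)\,R(\mathbf d,\sigma_2)=R(\mathbf d,\sigma_1\sigma_2)\quad\text{if }\ \ell(\sigma_1\sigma_2)=\ell(\sigma_1)+\ell(\sigma_2).$$

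Several ways of lifting such relations are known. Zheng uses weight filtrations, as do Webster and Williamson [WW09]; see [HL22] for a functorial treatment. The algebraic route uses Rouquier complexes [Ro04] and Rickard complexes [CR08], [CK12], [HRW21], with their explicit differentials. Achar and Riche [AR16] avoid weights by building a recollement formalism on homotopy categories of parity sheaves.

The work closest to ours is that of Libedinsky and Williamson [LW14] on $\Delta$-exact complexes of bimodules, extended to one-sided singular Soergel bimodules by Patimo [Pa19]. Lemma 4.1.3 and the first half of Lemma 4.2.2 are sheaf versions of their arguments. Reduction to complete flags, followed by Krull–Schmidt cancellation, is the fork sliding method of coloured link homology [MSV08], [Wu11].

Our simplification is to define the complexes by their exactness property, directly on a product of two partial flag varieties. Existence then takes a few lines, and fork sliding becomes an isomorphism between two orbits (Lemma 4.2.3).

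### 4.1. Resolution of even complexes

We work on products of two flag varieties, and write $\simeq$ for homotopy equivalence of chain complexes.

**Definition 4.1.1.** A map of chain complexes with even terms is a *stalk equivalence* if its mapping cone is stalkwise exact. A *resolution* of $A^\bullet$ is a stalk equivalence $A^\bullet\to I^\bullet$ in which all $I^n$ are bi-even.

Stalk equivalences are closed under composition. They are preserved by convolution with a chain complex of bi-even complexes: filter that chain complex by degree and apply Proposition 2.3.1.

**Lemma 4.1.2.** *Every even complex $A$ has a resolution.*

*Proof.* We imitate Godement's construction. For each stratum $S$, apply (2.4) to the complement of $\overline S\setminus S$. It lifts $A|_S\cong A_S\otimes k_S$ to a map $A\to A_S\otimes L_S$. The sum of these maps,
$$A\longrightarrow I^0=\bigoplus_SA_S\otimes L_S,$$
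is injective on all stalks. It is bijective on the strata that are open in the support of $A$.

Its cone $A^1$ in the derived category is therefore even and has smaller support, and $0\to A\to I^0\to A^1\to0$ is stalkwise exact. Repeat with $A^1$. The process stops, and splicing gives a resolution $A\to I^0\to I^1\to\cdots$. ∎

**Lemma 4.1.3.** *Any two resolutions of a chain complex $A^\bullet$ are homotopy equivalent.*

*Proof.* Let $N^\bullet$ be stalkwise exact and $J$ bi-even. Then $N^\bullet\otimes DJ$ is stalkwise exact, so $\operatorname{Hom}(N^\bullet,J)$ is exact by (2.3) and (2.5). By induction on length, every map from $N^\bullet$ to a chain complex $J^\bullet$ with bi-even terms is null-homotopic.

Apply this to the cone of a resolution $A^\bullet\to I^\bullet$. We get $\operatorname{Hom}(I^\bullet,J^\bullet)\cong\operatorname{Hom}(A^\bullet,J^\bullet)$ in the homotopy category, for all such $J^\bullet$. Yoneda's lemma finishes the proof. ∎

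Chain complexes with bi-even terms form a Krull–Schmidt category, since Hom spaces are finite-dimensional and idempotents split. If an indecomposable one is not contractible, its null-homotopic endomorphisms lie in the radical. So its endomorphism ring stays local in the homotopy category, and a homotopy equivalence between two such objects is an isomorphism. Consequently, two chain complexes are homotopy equivalent exactly when they have the same noncontractible indecomposable summands, with multiplicities.

Deleting the contractible summands of a resolution thus gives a *minimal resolution*, unique up to isomorphism. We also obtain a cancellation rule.

**Lemma 4.1.4.** *Let $I^\bullet,J^\bullet$ be chain complexes with bi-even terms on $Y_{\mathbf d}\times Y_{\mathbf e}$. If $\Gamma_{\mathbf d}*I^\bullet\simeq\Gamma_{\mathbf d}*J^\bullet$, then $I^\bullet\simeq J^\bullet$.*

*Proof.* Comparing stalks gives $\Gamma^t_{\mathbf d}*\Gamma_{\mathbf d}\cong f\cdot\delta$, where $f=\dim_qH^\bullet(P_{\mathbf d}/B)\ne0$. Hence $f\cdot I^\bullet\simeq f\cdot J^\bullet$.

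Fix a noncontractible indecomposable chain complex $M^\bullet$. Its termwise shifts $q^{2n}\cdot M^\bullet$ are pairwise nonisomorphic. Record their multiplicities in $I^\bullet$ and $J^\bullet$ as Laurent polynomials $g$ and $g'$. Then $fg=fg'$, so $g=g'$. ∎

### 4.2. The complex $T$

For $\sigma\in\mathfrak S_l$, define $\sigma\mathbf d$ by $(\sigma\mathbf d)_{\sigma(i)}=d_i$. Let $w=w(\mathbf d,\sigma)\in\mathfrak S_d$ map the $i$-th block of $\mathbf d$ increasingly onto the $\sigma(i)$-th block of $\sigma\mathbf d$. Then
$$w(\mathbf d,\sigma_1\sigma_2)=w(\sigma_2\mathbf d,\sigma_1)\,w(\mathbf d,\sigma_2).\tag{4.1}$$
If the lengths of $\sigma_1,\sigma_2$ add, no pair of blocks is inverted twice, so the lengths add in (4.1) too.

Let $O\subset Y_{\sigma\mathbf d}\times Y_{\mathbf d}$ be the orbit of $(P_{\sigma\mathbf d},wP_{\mathbf d})$. Let $\Delta(\mathbf d,\sigma)$ be the chain complex whose only term is $k_O$, placed in degree $-\ell(w)$. Define
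$$T(\mathbf d,\sigma)=\text{the minimal resolution of }\Delta(\mathbf d,\sigma).$$
Applying the bar operation termwise and negating degrees gives $\overline T(\mathbf d,\sigma)$. By uniqueness of minimal resolutions,
$$T(\mathbf d,\sigma)^t\cong T(\sigma\mathbf d,\sigma^{-1}).\tag{4.2}$$
The same holds for $\overline T$, because $\dim Y_{\mathbf d}=\dim Y_{\sigma\mathbf d}$. For $\mathbf d=(1,\dots,1)$ we write $\Delta_w,T_w,\overline T_w$.

**Example 4.2.1.** We have $T_1=\delta$. For a simple reflection $s$,
$$T_s=(\theta_s\to\delta)\ \text{ in degrees }-1,0,\qquad \overline T_s=(\delta\to\theta_s[2])\ \text{ in degrees }0,1.$$
The differentials are the restriction map and the Gysin map of the diagonal in $\overline O_s$.

**Lemma 4.2.2.** *If $\ell(xy)=\ell(x)+\ell(y)$, then $T_x*T_y\simeq T_{xy}$. For every $w$, we have $\overline T_{w^{-1}}*T_w\simeq\delta$.*

*Proof.* For the first claim, induction reduces us to a simple reflection $x=s$. The fibre product $\overline O_s\times_{\mathcal B}O_y$ maps isomorphically onto $O_{sy}\cup O_y$. Therefore
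$$T_s*\Delta_y=(k_{O_{sy}\cup O_y}\to k_{O_y}),$$
with the restriction map as differential. Its kernel is $k_{O_{sy}}$, so there are stalk equivalences
$$\Delta_{sy}\to T_s*\Delta_y\to T_s*T_y.$$
Thus $T_s*T_y$ resolves $\Delta_{sy}$, and Lemma 4.1.3 applies.

By the first claim and its image under the bar operation, it suffices to prove the second claim for $w=s$. Integration along affine lines gives $\theta_s*k_{O_s}=\theta_s[-2]$. Hence
$$\overline T_s*\Delta_s=(k_{O_s}\to\theta_s)\quad\text{in degrees }-1,0.$$
At a point $(u,v)\in O_s$, the differential is the Gysin map $H^0(\{u\})\to H_c^2(\mathbb P^1\setminus\{v\})$, which is an isomorphism. Since $\operatorname{Hom}(k_{O_s},\delta)=0$, the restriction $\theta_s\to\delta$ defines a chain map $\overline T_s*\Delta_s\to\delta$, and this is a stalk equivalence. So $\delta$ and $\overline T_s*T_s$ both resolve $\overline T_s*\Delta_s$, and Lemma 4.1.3 applies again. ∎

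**Lemma 4.2.3.** *For $w=w(\mathbf d,\sigma)$,*
$$\Gamma_{\sigma\mathbf d}*T(\mathbf d,\sigma)\simeq T_w*\Gamma_{\mathbf d},\qquad \Gamma_{\sigma\mathbf d}*\overline T(\mathbf d,\sigma)\simeq\overline T_w*\Gamma_{\mathbf d}.$$

*Proof.* Since $w$ is increasing on blocks, $BwB/B\to BwP_{\mathbf d}/P_{\mathbf d}$ is an isomorphism. Since $w$ maps blocks onto blocks, the target is stable under $P_{\sigma\mathbf d}$. So $O_w$ projects isomorphically onto the preimage of $O$ in $\mathcal B\times Y_{\mathbf d}$. In other words,
$$\Gamma_{\sigma\mathbf d}*\Delta(\mathbf d,\sigma)\cong\Delta_w*\Gamma_{\mathbf d}.$$
Both sides of the first equivalence resolve this object, so Lemma 4.1.3 applies.

The second equivalence follows by applying the bar operation, which shifts $\Gamma_{\mathbf d}$ and $\Gamma_{\sigma\mathbf d}$ by the same amount. ∎

**Proposition 4.2.4.** *If $\ell(\sigma_1\sigma_2)=\ell(\sigma_1)+\ell(\sigma_2)$, then*
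$$T(\sigma_2\mathbf d,\sigma_1)*T(\mathbf d,\sigma_2)\simeq T(\mathbf d,\sigma_1\sigma_2).$$
*For every $\sigma$,*
$$\overline T(\sigma\mathbf d,\sigma^{-1})*T(\mathbf d,\sigma)\simeq\delta.$$
*Both statements also hold with $T$ and $\overline T$ interchanged.*

*Proof.* Let $w_1,w_2$ be the factors in (4.1), and omit the subscripts on $\Gamma$. The last two lemmas give
$$\Gamma*T(\sigma_2\mathbf d,\sigma_1)*T(\mathbf d,\sigma_2)\simeq T_{w_1}*T_{w_2}*\Gamma\simeq T_{w_1w_2}*\Gamma\simeq\Gamma*T(\mathbf d,\sigma_1\sigma_2),$$
$$\Gamma*\overline T(\sigma\mathbf d,\sigma^{-1})*T(\mathbf d,\sigma)\simeq\overline T_{w^{-1}}*T_w*\Gamma\simeq\Gamma*\delta.$$
Cancel $\Gamma$ by Lemma 4.1.4. The bar operation gives the last assertion. ∎

### 4.3. Categorification theorem

Define complexes of functors from $\mathcal D(Y_{\mathbf d}\times X)$ to $\mathcal D(Y_{\sigma\mathbf d}\times X)$ by
$$\mathcal R^\bullet_+(\mathbf d,\sigma)=T(\mathbf d,\sigma)*-,\qquad \mathcal R_-^\bullet(\mathbf d,\sigma)=\overline T(\mathbf d,\sigma)*-.$$
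By (2.7), $D\,\mathcal R^n_\pm\,D\cong\mathcal R_\mp^{-n}$. The following is [Zh07, Theorem 4.4.1 and Corollary 4.4.2], over any field.

**Theorem 4.3.1.** *These complexes have the following properties.*

1. *If $\ell(\sigma_1\sigma_2)=\ell(\sigma_1)+\ell(\sigma_2)$, then $\mathcal R^\bullet_\pm(\sigma_2\mathbf d,\sigma_1)\circ\mathcal R^\bullet_\pm(\mathbf d,\sigma_2)\simeq\mathcal R^\bullet_\pm(\mathbf d,\sigma_1\sigma_2)$.*
2. *$\mathcal R^\bullet_\pm(\sigma\mathbf d,\sigma^{-1})\circ\mathcal R^\bullet_\mp(\mathbf d,\sigma)\simeq\mathrm{Id}$.*
3. *$\mathcal R^\bullet_\pm(\mathbf d,\sigma)$ commutes with $\mathcal K,\mathcal E^{(n)},\mathcal F^{(n)}$, up to isomorphism of complexes of functors.*
4. *$\mathcal R^n_\pm(\mathbf d,\sigma)$ is right adjoint to $D\,\mathcal R^n_\pm(\sigma\mathbf d,\sigma^{-1})\,D$.*
5. *$\mathcal R^n_\pm(\mathbf d,\sigma)$ maps $\widetilde{\mathcal Q}_{\mathbf d}$ to $\widetilde{\mathcal Q}_{\sigma\mathbf d}$.*

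*They therefore give equivalences $K^b(\widetilde{\mathcal Q}_{\mathbf d})\to K^b(\widetilde{\mathcal Q}_{\sigma\mathbf d})$ of bounded homotopy categories. Through $C^\bullet\mapsto\sum_n(-1)^n[C^n]$, the $\mathcal R^\bullet_+$ induce a system of $R$-matrices on the modules $Q_{\mathbf d}\cong\Lambda_{\mathbf d}$.*

*Proof.* Parts (1) and (2) are Proposition 4.2.4. Part (3) is associativity, because $\mathcal R^\bullet_\pm$ convolves on the left and the other functors convolve on the right.

For (4), note that $D\,\mathcal R^n_\pm(\sigma\mathbf d,\sigma^{-1})\,D\cong\mathcal R^{-n}_\mp(\sigma\mathbf d,\sigma^{-1})$. By (2.6) and (4.2), its right adjoint is $D\,\mathcal R_\mp^{-n}(\mathbf d,\sigma)\,D\cong\mathcal R^n_\pm(\mathbf d,\sigma)$.

Part (5) follows from Propositions 2.3.1 and 3.1.1.

Finally, the coordinates of $\varphi\big(\sum(-1)^n[C^n]\big)$ are graded Euler characteristics of chain complexes of stalks, so they are homotopy invariants. The induced maps are module homomorphisms by (3), are invertible by (2), and satisfy the braid relation by (1). ∎

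**Example 4.3.2.** For $\mathbf d=(1,1)$, the functor $\mathcal R^\bullet_+(\mathbf d,s)$ acts as $1-[\theta_s*-]$. It sends $b_{(1,0)}$ to $b_{(1,0)}-qb_{(0,1)}$ and multiplies the other three basis vectors by $-q^2$, as in [Zh07, Example 4.4.3].

**Remark 4.3.3.** The abelian versions in [Zh07, §§3.6, 4.5] are formal translations of the two theorems, and they apply unchanged. If $L$ is the sum of the simple perverse sheaves in one of our categories, then $\operatorname{Ext}^\bullet(L,-)$ identifies that category with the finitely generated graded projective modules over $\operatorname{Ext}^\bullet(L,L)$. Our functors have adjoints on both sides, so they extend to exact functors on the module categories.

### 4.4. Comparison with pure resolutions

It remains to identify our complexes with Zheng's, for $k=\mathbb C$. His definition uses weights, through the passage to finite fields of [BBD82, §6.1], so the comparison must use them too. Nothing above depends on this subsection.

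The perverse sheaf $M=\mathbb C_O[\dim O]$ is mixed, of weights at most $\dim O$. The connecting maps of its weight filtration make a chain complex
$$Z^n=(\operatorname{gr}_mM)[-m],\qquad m=\dim Y_{\mathbf d}-n.$$
The weight filtration of the dual gives $\overline Z$ in the same way. In our notation, Zheng's complexes with signs $+$ and $-$ are $D(\overline Z*D-)$ and $D(Z*D-)$. By (2.7), these are $Z*-$ and $\overline Z*-$.

We use two published facts.

* Pure perverse sheaves are geometrically semisimple [BBD82, 5.3.8].
* For a Schubert variety $\Omega$, the complex $\mathcal{IC}(\Omega)[-\dim\Omega]$ is even, and its stalk cohomology in degree $i$ is pure of weight $i$ [KL80].

The second fact applies to closures of $G$-orbits, which are locally products of Schubert varieties with smooth varieties.

**Proposition 4.4.1.** *The chain complex $Z$ is isomorphic to $T(\mathbf d,\sigma)$.*

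*Proof.* The quotient map $M\to\operatorname{gr}_{\dim O}M$ gives a chain map $\Delta(\mathbf d,\sigma)\to Z$ which is an isomorphism over $O$.

At a point outside $O$, the spectral sequence of the weight filtration converges to zero. Its first page is the chain complex of stalks of $Z$. The stalk of $\mathcal H^i(Z^n)$ is pure of weight $i$, and the later differentials change $i$, so they vanish. The first page is therefore exact.

Each $Z^n$ has the form $A\oplus A'[1]$ with $A,A'$ bi-even. By (2.3) and Lemma 2.2.1 there are no nonzero maps between the two parities, so $Z$ splits into an even and an odd part. The odd part, shifted termwise by one, resolves zero. It is thus contractible by Lemma 4.1.3.

Perverse cohomology kills every differential of $Z$, so $Z$ has no nonzero contractible summand. Hence the odd part vanishes, and $Z$ is the minimal resolution of $\Delta(\mathbf d,\sigma)$. ∎
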